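\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Alc}{\mathfrak A}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pdeg}{pardeg}

\title{Trigonometry of compact symmetric spaces of arbitrary rank:\\
the basic identity and its complete existence conditions}
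\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ortega and Santander expressed the trigonometry of rank-one spaces of `complex Hermitian' type by a single group identity. We extend the identity to every compact symmetric space, of any rank, and determine exactly the sides for which it has a solution.

The paper contains: 1) the basic identity, with a self-dual form for real, complex and quaternionic Grassmannians; 2) a proof that the sides of the triangles in a simply connected compact symmetric space $G/K$ fill a convex polytope, the slice of the Teleman--Woodward polytope of $G$ by a maximal flat; 3) a complete list of inequalities for the Jordan angles of three $r$-planes in $n$-space, which for $n>2r$ is the same over $\R$, $\C$ and $\HH$, and involves only rational curves of degree at most $\max(0,3r-n)$. This answers a question of Klyachko. It also shows that the homogeneous Horn--Klyachko inequalities suffice, as Neretin conjectured, precisely when $n\ge 3r$.
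\end{abstract}

\section{Introduction}

In \cite{OS}, Ortega and Santander condensed the trigonometry of the rank-one spaces of `complex Hermitian' type into one identity in the group of motions. From it they obtained the cosine and sine laws and the existence conditions for a triangle. They closed by proposing Grassmannians of higher rank, and eventually all symmetric spaces, as the next cases to study.

In rank $r$ a side is a vector with $r$ components. For two $r$-planes it is the list of their Jordan (principal) angles. The identity carries over without much effort, once the phases are allowed to be non-commuting matrices. The hard question is for which three sides it can be solved. In rank one the answer is the triangle inequality, sometimes with a bound on the perimeter. In higher rank the answer is known for flat and non-compact spaces. For compact spaces, as far as we know, it was available only in special cases.

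We settle the compact case. The results have four main features. \emph{First}, there is no restriction on the rank or the type: the existence conditions are a finite list of linear inequalities in every simply connected compact symmetric space, classical or exceptional (Theorem~\ref{th:general}). \emph{Second}, for the Grassmannian of $r$-planes in $\F^n$ with $n>2r$, they do not depend on whether $\F$ is $\R$, $\C$ or $\HH$ (Theorem~\ref{th:grass}). \emph{Third}, the inhomogeneous inequalities, which generalize the perimeter bound, are needed only up to degree $3r-n$. \emph{Fourth}, for $n\ge3r$, and only then, the conditions are those of the flat and hyperbolic spaces. So the independence of curvature familiar from $\C P^2$, $\C^2$ and $\C H^2$ persists in all ranks. All the spaces considered are Riemannian; the indefinite and degenerate members of the family in \cite{OS} are not treated.

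Section 2 reviews earlier work. Section 3 describes the spaces and states the known results on conjugacy classes that we use. The basic identity is derived in Section 4, and the existence problem is solved for general spaces in Section 5. Section 6 deals with Grassmannians and ends with some special cases.

\section{A review of trigonometry in higher rank}

Leuzinger \cite{Le} obtained laws of cosines and sines for symmetric spaces of non-compact type, and Masala \cite{Ma} gave complete invariants for triangles of real $2$-planes. Section 4 is elementary and close in spirit to these works and to \cite{OS}.

Existence conditions began with the flat case. Klyachko \cite{Kl1} described the spectra of three Hermitian matrices with sum zero. O'Shea and Sjamaar \cite{OSj} showed that the answer for the tangent space of any symmetric space is a slice of the answer for the ambient Lie algebra; see \cite{Par} for shorter lists of inequalities. A non-compact space has the same conditions as its tangent space \cite{EL,KLM1}, and these depend only on the Weyl group \cite{KLM1,KLM2}.

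For a compact group regarded as a symmetric space, the problem is that of products of conjugacy classes. It was solved by Agnihotri and Woodward \cite{AW} and Belkale \cite{Be} for $SU(n)$, and by Teleman and Woodward \cite{TW} for all simply connected groups. Falbel and Wentworth \cite{FW} treated $U(n)/O(n)$, and Schaffhauser \cite{Sc} proved a real convexity theorem for involutions of maximal rank. For a general pair $(G,K)$, Pawlowski \cite{Paw} records that the sides of a triangle lie in a slice of the Teleman--Woodward polytope, and uses this to study when $KxKyK=G$. Theorem~\ref{th:general} supplies the opposite inclusion. It is the compact counterpart of the theorem of O'Shea and Sjamaar. Its proof uses connections compatible with a real structure, a standard tool for bundles over real curves \cite{BHH}.

For Grassmannians, Neretin \cite{Ne} proved inequalities of Lidskii type for the Jordan angles of three subspaces. He conjectured that the complete conditions are the Horn--Klyachko inequalities. Klyachko \cite[\S5.2]{Kl2} listed the problem as unresolved and suggested that inhomogeneous `quantum' inequalities should also occur. Theorem~\ref{th:grass} shows when each expectation is right. Its key step says that general orthogonal flags behave like general flags for rational curves in a Grassmannian. For curves of degree zero and odd $n$, statements of this kind are due to Belkale and Kumar \cite{BK} and Sottile \cite{So}. Our dimension count is modelled on Laumon's argument \cite{La} that a general bundle has no nilpotent Higgs field.

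\section{The spaces and their sides}

\subsection{Compact symmetric spaces}

Let $G$ be a compact, connected, simply connected Lie group with an involutive automorphism $\theta$. Put $K=G^\theta$, $X=G/K$ and $o=eK$. Every simply connected compact symmetric space has this form.

Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the eigenspace decomposition of $\theta$. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, a Cartan subalgebra $\mathfrak t\supset\mathfrak a$, and positive roots compatible with an ordering of the restricted roots. We normalize roots so that $e^\xi$ acts on the root space of $\rho$ by $e^{2\pi i\rho(\xi)}$. Put
\[
\Alc=\{\xi\in\mathfrak t:\ 0\le\rho(\xi)\le1\ \text{for all }\rho>0\},\qquad \Alc_X=\Alc\cap\mathfrak a .
\]
The alcove $\Alc$ parametrizes the conjugacy classes of $G$. Every pair of points of $X$ can be moved by $G$ to $(o,e^{\xi/2}o)$ for a unique $\xi\in\Alc_X$ \cite[Ch.~VII, \S8]{He}. We call $\xi$ the \emph{side} of the pair.

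A \emph{triangle} is a triple of points $p_1,p_2,p_3$, and $\xi_i$ denotes the side of $(p_i,p_{i+1})$, with indices modulo $3$. Let $\cT(X)\subset\Alc_X^3$ be the set of all triples of sides of triangles. It is closed, since $X$ is compact.

Let $\cP(G)\subset\Alc^3$ consist of the triples for which some conjugates of $e^{\xi_1},e^{\xi_2},e^{\xi_3}$ have product $1$. The order of the factors is immaterial. Fix real points $t_1<t_2<t_3$ of $\PP^1=\C P^1$. By \cite[Theorem 1.1]{TW}, applied to each simple factor, $\cP(G)$ is the rational polytope defined in $\Alc^3$ by
\begin{equation}\label{TW}
\sum_{i=1}^3(w_i\omega_P,\xi_i)\le d .
\end{equation}
Here $P\subset G_\C$ is a standard maximal parabolic subgroup, $\omega_P$ is its fundamental weight, and the $w_i$ are Weyl group elements. An inequality is imposed when, for general $g_i\in G_\C$, exactly one map $\PP^1\to G_\C/P$ of degree $d$ sends each $t_i$ into $g_i\overline{Bw_iP/P}$, where $B$ is the Borel subgroup.

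\subsection{Grassmannians}

Let $\Gr_r(\F^n)$ be the space of $r$-planes in $\F^n$, where $\F=\R,\C$ or $\HH$ and $n\ge2r$. Here we take as the side of $(p_i,p_{i+1})$ the vector $x^i$ of Jordan angles
\begin{equation}\label{box}
\pi/2\ge x^i_1\ge\dots\ge x^i_r\ge0 .
\end{equation}
Their cosines are the singular values of the orthogonal projection from one plane to the other. We attach to $x^i$ the $n$-tuple
\begin{equation}\label{lambda}
\lambda^i=\frac1\pi\,(x^i_1,\dots,x^i_r,0,\dots,0,-x^i_r,\dots,-x^i_1).
\end{equation}
For $\F=\C$ and $G=SU(n)$, this is the side $\xi_i$ defined above.

For a complete flag $F_\bullet$ in $\C^N$ and a set $I=\{j_1<\dots<j_k\}\subset\{1,\dots,N\}$, with $0<k<N$, let $Y_I(F_\bullet)$ be the Schubert variety of $k$-planes meeting each $F_{j_s}$ in dimension at least $s$. Call $(I_1,I_2,I_3;d)$ \emph{admissible for $\C^N$} if
\begin{itemize}
\item the codimensions of the three $Y_{I_i}$ add up to $k(N-k)+Nd$;
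\item for general flags $F^i_\bullet$, some map $\PP^1\to\Gr_k(\C^N)$ of degree $d$ sends each $t_i$ into $Y_{I_i}(F^i_\bullet)$.
\end{itemize}
This means that a three-point Gromov--Witten invariant is non-zero. By \cite{AW,Be}, a triple $(\lambda^1,\lambda^2,\lambda^3)$ in the alcove of $SU(N)$ lies in $\cP(SU(N))$ if and only if
\begin{equation}\label{QH}
\sum_{i=1}^3\sum_{j\in I_i}\lambda^i_j\le d
\end{equation}
for all admissible $(I_1,I_2,I_3;d)$. The inequalities with $d=0$ are the Horn--Klyachko inequalities.

\section{The basic trigonometric identity}

Given a triangle in $X$, choose $g_i\in G$ with $p_i=g_io$ and $p_{i+1}=g_ie^{\xi_i/2}o$. Then $g_{i+1}=g_ie^{\xi_i/2}h_i$ for some $h_i\in K$. One turn around the triangle gives
\begin{equation}\label{basic}
e^{\xi_1/2}h_1\,e^{\xi_2/2}h_2\,e^{\xi_3/2}h_3=1 .
\end{equation}

In a Grassmannian the $h_i$ can be resolved into angles and phases. Three $r$-planes span at most $3r$ dimensions, so we work in $\F^{3r}$ with $3\times3$ block matrices. For $x\in\R^r$, regarded as a diagonal matrix, put
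\[
T(x)=\begin{pmatrix}\cos x&-\sin x&0\\ \sin x&\cos x&0\\0&0&1\end{pmatrix},\qquad
R(x)=\begin{pmatrix}1&0&0\\0&\cos x&-\sin x\\0&\sin x&\cos x\end{pmatrix}.
\]
A \emph{phase} is a block-diagonal unitary matrix over $\F$.

Choose a $2r$-plane $\ell_i$ containing $p_i$ and $p_{i+1}$. The \emph{angle} $X^i$ at $p_{i+1}$ is the vector of Jordan angles between $\ell_i^\perp$ and $\ell_{i+1}^\perp$. Using principal vectors, choose an orthonormal frame $f_i$ whose first block spans $p_i$, whose first two blocks span $\ell_i$, and such that the first block of $f_iT(x^i)$ spans $p_{i+1}$. The frames $f_iT(x^i)$ and $f_{i+1}$ then have first blocks with the same span. By the cosine--sine decomposition they differ by $m_iR(X^i)m_i'$, where $m_i,m_i'$ are phases. Hence
\begin{equation}\label{selfdual}
T(x^1)m_1R(X^1)m_1'\;T(x^2)m_2R(X^2)m_2'\;T(x^3)m_3R(X^3)m_3'=1 .
\end{equation}

\begin{theorem}\label{th:identity}
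Vectors $\xi_i\in\Alc_X$ are the sides of a triangle in $X$ if and only if \eqref{basic} has a solution with $h_i\in K$. Vectors $x^i,X^i$ in the range \eqref{box} are the sides and angles of a triangle in $\Gr_r(\F^{3r})$, for some choice of the $\ell_i$, if and only if \eqref{selfdual} has a solution in phases.
\end{theorem}

\begin{proof}
Both identities have just been derived. Conversely, the partial products of a solution define elements $g_i$, or frames $f_i$, and hence a triangle with the prescribed data.
\end{proof}

Reversing the order of the blocks interchanges $T$ and $R$ up to phases, so \eqref{selfdual} is self-dual. For $r=1$ and $\F=\C$, each phase is the product of one commuting with $T$ and one commuting with $R$. Regrouping gives the identity of \cite[Theorem 1]{OS} for $\C P^2$, up to a scalar and orientation conventions.

To obtain the usual laws, move the factors after $T(x^2)$ to the right-hand side of \eqref{selfdual}. The upper left block shows that, for suitable unitary $u,v,w$,
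\[
\cos x^1\,u\,\cos x^2-\sin x^1\,v\,\cos X^1\,w\,\sin x^2
\]
has singular values $\cos x^3$. This is the cosine law. Multiplying the singular values of the lower left block gives the sine law $\prod_j\sin X^1_j\sin x^2_j=\prod_j\sin X^3_j\sin x^3_j$.

\section{Existence conditions in any compact symmetric space}

\subsection{The necessary condition}

With the $g_i$ of Section 4, put $c_i=g_i\theta(g_i)^{-1}$ and $U_i=g_ie^{\xi_i}g_i^{-1}$. Since $\theta\xi_i=-\xi_i$ and $\theta h_i=h_i$, we have $c_{i+1}=U_ic_i$. So $U_3U_2U_1=1$, and
\begin{equation}\label{necessary}
\cT(X)\subset\cP(G)\cap\mathfrak a^3 .
\end{equation}

The subspace $\mathfrak a$ is rational, because $\theta$ preserves $\mathfrak t$ and its integral lattice. Rational points are therefore dense in the right-hand side of \eqref{necessary}. As $\cT(X)$ is closed, it suffices to prove the opposite inclusion for such points. Fix $(\xi_i)\in\cP(G)\cap\mathfrak a^3$ and an integer $N\ge4$ with $e^{N\xi_i}=1$ for all $i$.

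\subsection{Real connections}

We need two facts about a closed Riemann surface $\Sigma$ of genus at least two.
\begin{itemize}
\item[(a)] In a holomorphic family of vector bundles on $\Sigma$, the members that are not semistable form a closed analytic subset of the parameter space \cite{NS}; see also \cite{Te}.
\item[(b)] Let $A$ be a smooth connection on a principal $G$-bundle $\mathcal E\to\Sigma$. The Yang--Mills flow $\partial_tA=-d_A^*F_A$ has a unique solution for all $t\ge0$, which converges in $W^{1,2}$. If $A$ makes $\ad\mathcal E\otimes\C$ a semistable holomorphic bundle, the limit is flat. See \cite{AB,Da,Ra}, and \cite[Theorems A and C]{Tr} for general $G$.
\end{itemize}

Let $S=\PP^1\setminus\{t_1,t_2,t_3\}$. Let $\Sigma\to\PP^1$ be the Fermat cover defined by the $N$-th roots of $(z-t_1)/(z-t_3)$ and $(z-t_2)/(z-t_3)$. It is unramified over $S$ and has ramification index $N$ over each $t_i$. Let $\Gamma$ be its Galois group. Together with the lifts of complex conjugation $c$, it forms a finite group $\hat\Gamma$. Give $\Sigma$ a $\hat\Gamma$-invariant conformal metric.

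Put $\varphi_i=\arg(z-t_i)$. Let $\beta_i$ be a cut-off function of $|z-t_i|$, with small support and equal to $1$ near $t_i$. The connection form
\[
A^0=\sum_i\beta_i\,\xi_i\,\frac{d\varphi_i}{2\pi}
\]
on $S\times G$ satisfies $\theta(c^*A^0)=A^0$. Its pull-back to $\Sigma$ is flat near each puncture, with holonomy $e^{N\xi_i}=1$. Parallel frames therefore extend the pulled-back bundle canonically to a bundle $\mathcal E\to\Sigma$, on which $A^0$ is smooth.

Let $\Gamma$ act trivially on the fibre $G$ over $S$, and let the lifts of $c$ act on it by $\theta$. This action preserves $A^0$, so it extends to $\mathcal E$. Let $\cA$ be the space of smooth $\Gamma$-invariant connections on $\mathcal E$. Each is given by a $\mathfrak g$-valued form on $S$. Passing to $(0,1)$-parts makes $\cA$ a complex affine space, and
\[
\tau A=\theta(c^*A)
\]
is a conjugate-affine involution of it, because $c$ reverses orientation. Call $A$ \emph{real} if $\tau A=A$.

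\begin{lemma}\label{lem:small}
For every $\varepsilon>0$ there is a real $A\in\cA$ with $\|F_A\|_{L^2}<\varepsilon$.
\end{lemma}

\begin{proof}
Since $(\xi_i)\in\cP(G)$, there is a flat $G$-bundle on $S$ whose holonomy around $t_i$ is conjugate to $e^{\xi_i}$. Near $t_i$ it has a trivialization in which the connection form is $\xi_i\,d\varphi_i/2\pi$. These three trivializations extend over $S$, because $\pi_0(G)$ and $\pi_1(G)$ are trivial. We obtain a flat $A^1\in\cA$ that equals $A^0$ near the punctures.

Consider the complex line in $\cA$
\[
A(s)=\frac{A^1+\tau A^1}{2}+s\,\frac{A^1-\tau A^1}{2i},\qquad s\in\C .
\]
The connection $A(s)$ is real for real $s$, and $A(i)=A^1$. The line defines a holomorphic family of structures on $\ad\mathcal E\otimes\C$. The member at $s=i$ is flat and unitary, hence semistable. By (a), all members outside a discrete set are semistable. In particular this holds for some real $s$.

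Start the Yang--Mills flow at this $A(s)$. The flow equation is $\hat\Gamma$-invariant, so by uniqueness the solution is $\hat\Gamma$-invariant. By (b), its limit is a flat invariant connection of class $W^{1,2}$. Approximate the limit by smooth connections and average them over $\hat\Gamma$. The lemma follows, since curvature is continuous from $W^{1,2}$ to $L^2$.
\end{proof}

\subsection{Closing the triangle}

Take $A$ as in Lemma~\ref{lem:small}. Let $D_\delta$ be the closed upper hemisphere of $\PP^1$ with the half-discs of radius $\delta$ around the $t_i$ removed. We compute holonomy by solving $dg=gA$. In a bi-invariant metric, the holonomy around a disc is at distance at most $\int|F_A|$ from $1$. The disc $D_\delta$ lifts injectively to $\Sigma$, so its boundary holonomy is within $C\varepsilon$ of $1$, where $C^2$ is the area of $\Sigma$.

The boundary of $D_\delta$ consists of three real arcs and three half-circles. On the real arcs, $\tau A=A$ says that $A$ takes values in $\mathfrak k$. Their holonomies therefore lie in $K$. On the $i$-th half-circle, $\varphi_i$ runs from $\pi$ to $0$, and $A^0$ has holonomy $e^{-\xi_i/2}$. The difference $A-A^0$ is smooth on $\Sigma$, and the lifted half-circle has length tending to $0$ with $\delta$. So the holonomy of $A$ along it tends to $e^{-\xi_i/2}$.

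Let $\delta\to0$ and then $\varepsilon\to0$. By compactness of $K$ there are $h_i\in K$ with
\[
e^{-\xi_1/2}h_1\,e^{-\xi_2/2}h_2\,e^{-\xi_3/2}h_3=1 .
\]
Applying $\theta$ gives \eqref{basic}. We have arrived at the following result.

\begin{theorem}\label{th:general}
For every simply connected compact symmetric space $X=G/K$, with $G$ simply connected,
\[
\cT(X)=\cP(G)\cap\mathfrak a^3 .
\]
Thus the basic identity \eqref{basic} has a solution if and only if the sides $\xi_i\in\Alc_X$ satisfy the inequalities \eqref{TW}. In particular $\cT(X)$ is a convex polytope.
\end{theorem}

\begin{proof}
One inclusion is \eqref{necessary}. The other has just been proved for rational points, and extends to all points by closure.
\end{proof}

A triple of points in a symmetric space covered by $X$ lifts to $X$. The sides of the triangles in such a space are therefore the images of the points of $\cT(X)$.

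\section{The complete inequalities for Grassmannians}

Theorem~\ref{th:general} leads to three different groups for $\F=\R,\C,\HH$, and for $\F=\R$ to a union of polytopes coming from the oriented Grassmannian. We now show that one list serves for all three, and we shorten it.

\subsection{Weighted bundles}

A \emph{weighted bundle} is a vector bundle $B$ on $\PP^1$ with a decreasing real filtration of each fibre $B_{t_i}$. The jumps, counted with multiplicity, are its \emph{weights}. Subbundles, quotients, duals and tensor products inherit filtrations. Weights change sign under duality and add under tensor product.

Let $B_{\ge0}$ and $B_{>0}$ be the sheaves of sections whose values at the $t_i$ lie in the part of weight $\ge0$, respectively $>0$. These operations are exact. By Riemann--Roch,
\[
\chi_+(B):=\chi(B_{\ge0})=\rk B+\deg B-\#\{\text{negative weights of }B\},
\]
where the weights at all three points are counted. Let $\Omega$ be the canonical bundle and $L=\Omega(t_1+t_2+t_3)\cong\cO(1)$. Residues trivialize the fibres $L_{t_i}$. The Serre dual of $B_{\ge0}$ is $(B^*\otimes L)_{>0}$.

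The parabolic degree $\pdeg B$ is $\deg B$ plus the sum of all weights, and the slope is $\pdeg B/\rk B$. For weights in $(-\frac12,\frac12)$ we use the standard theory of parabolic semistability \cite{MS}:
\begin{itemize}
\item The dual of a semistable bundle is semistable.
\item If $B$ and $B'$ are semistable and $B$ has the larger slope, then $\Hom(B,B')_{\ge0}$ has no non-zero section.
\item A bundle $V$ that is not semistable has a unique maximal destabilizing subbundle $E$. It is semistable, and $H^0(\Hom(E,V/E)_{\ge0})=0$.
\end{itemize}

Subbundles $E\subset V=\cO^N$ of rank $k$ and degree $-d$ are the same as maps $\PP^1\to\Gr_k(\C^N)$ of degree $d$. They form a smooth variety with tangent space $H^0(\Hom(E,V/E))$, and $H^1(\Hom(E,V/E))=0$. Suppose that $V$ is weighted, and call $E$ \emph{transversal} if $\Hom(E,V/E)_{\ge0}$ has $H^0=H^1=0$.

\begin{lemma}\label{lem:transversal}
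Let $E$ be transversal. Let $I_i$ be the positions of the weights of $E_{t_i}$ in the decreasing list of weights of $V_{t_i}$, taking the last positions in each block of equal weights. Then $(I_1,I_2,I_3;d)$ is admissible. Conversely, every admissible datum comes from a transversal subbundle, for general complete flags with distinct weights.
\end{lemma}

\begin{proof}
Let $O_i$ be the orbit of $E_{t_i}$ under the stabilizer of the filtration. It is dense in $Y_{I_i}$, for any complete flag refining the filtration. Its tangent space is the part of weight $\ge0$ of $\Hom(E,V/E)_{t_i}$. So $E$ is transversal exactly when evaluation at $t_1,t_2,t_3$ meets $O_1\times O_2\times O_3$ transversally at $E$, in dimension zero. This gives the codimension condition, and the solution persists when the flags are moved slightly. The converse is Kleiman's transversality theorem.
\end{proof}

\subsection{Necessity over all three fields}

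Extension of scalars preserves Jordan angles, so it is enough to consider a triangle in $\Gr_r(\HH^n)$. Let $s_i$ be the reflection in $p_i$. The three elements $s_{i+1}s_i\in Sp(n)\subset SU(2n)$ have product $1$ in a suitable order. Their eigenvalues are $\exp(2\pi\sqrt{-1}\,\lambda^i_j)$, each repeated twice.

Let $(I_1,I_2,I_3;d)$ be admissible for $\C^n$, and represent it by a transversal $E\subset V$. Then $E\oplus E\subset V\oplus V$ is transversal. By Lemma~\ref{lem:transversal}, the sets $\{2j-1,2j:j\in I_i\}$ with degree $2d$ are admissible for $\C^{2n}$. The corresponding inequality is twice \eqref{QH}. Hence \emph{the sides of any triangle in $\Gr_r(\F^n)$ satisfy \eqref{QH} for all data admissible for $\C^n$.}

\subsection{General isotropic flags}

In this subsection and the next we assume $n>2r$ and
\begin{equation}\label{strict}
\pi/2>x^i_1>\dots>x^i_r>0\qquad(i=1,2,3).
\end{equation}
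Give $\C^n$ the complexification of a real quadratic form of signature $(r,n-r)$. Let $\cF$ be the variety of isotropic flags $F_1\subset\dots\subset F_r$, with $\dim F_j=j$. It is smooth and irreducible, and its real points are Zariski dense. Three such flags $F^i$, together with their orthogonals, make $V=\cO^n$ a weighted bundle with weights $\lambda^i$ at $t_i$. The weight $0$ belongs to $(F^i_r)^\perp/F^i_r$. We have $V\cong V^*$ and $\pdeg V=0$.

Call a non-zero subbundle $E\subset V$ \emph{regular} if it is isotropic and none of its weights is zero. We write $k$ for its rank, $-d$ for its degree and $\nu$ for its total number of positive weights. An isotropic subspace cannot have two opposite non-zero weights, so $k\le r$.

Put $W=E^\perp/E$, and let $T$ be the pull-back of the tangent bundle of the isotropic Grassmannian. There are exact sequences of weighted bundles
\begin{equation}\label{seq}
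0\to E^*\otimes W\to T\to\Lambda^2E^*\to0,\qquad
0\to T\to\Hom(E,V/E)\to S^2E^*\to0 .
\end{equation}
The bundles $S^2E^*$ and $\Lambda^2E^*$ differ by $k$ in rank and by $2d$ in degree. The former has $\nu$ more negative weights. Hence
\begin{equation}\label{diff}
\chi_+(S^2E^*)-\chi_+(\Lambda^2E^*)=k+2d-\nu .
\end{equation}

Fix $k$, $d$ and the weights of $E$, and let $\cX$ be the variety of all $(E,F^1,F^2,F^3)$ of this type. Since $T$ is globally generated, the isotropic subbundles form a smooth variety of dimension $\chi(T)$. For fixed $E$, the flags $F^i$ inducing the given weights form finitely many orbits of the stabilizer of $E_{t_i}$. The codimension of each orbit is the number of negative weights of $T_{t_i}$. So $\cX$ is smooth, and
\begin{equation}\label{dimX}
\dim\cX=3\dim\cF+\chi_+(T).
\end{equation}

\begin{lemma}\label{lem:general}
For all triples of flags in a dense Zariski open subset of $\cF^3$:
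\begin{itemize}
\item[(i)] $\dim(F^1_r+F^2_r+F^3_r)=\min(3r,n)$;
\item[(ii)] $H^1(T_{\ge0})=0$ for every regular $E$ with $d\le3r/2$;
\item[(iii)] $H^1((S^2E^*)_{\ge0})=0$ for every regular $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The condition is open, so one example suffices. Take $F^1_r$ and $F^2_r$ in duality, and a linear map $a:F^1_r\to(F^1_r+F^2_r)^\perp$ of maximal rank. There is a linear map $b:F^1_r\to F^2_r$ for which $\{v+av+bv\}$ is isotropic. Use this subspace as $F^3_r$.

(ii) There are finitely many types. By generic smoothness, the differential of each projection $\cX\to\cF^3$ is onto at all points over a dense open set. This says that $H^0(T)$ maps onto $\bigoplus_iT_{t_i}/(T_{t_i})_{\ge0}$. Since $H^1(T)=0$, it gives $H^1(T_{\ge0})=0$.

(iii) Suppose that the group is non-zero. By Serre duality there is a non-zero section $\sigma$ of $(S^2E\otimes L)_{>0}$. Regard it as a symmetric map $E^*\to E\otimes L$, and replace $E$ by the subbundle generated by its image. The new $E$ is regular, $\sigma$ is still a section of $(S^2E\otimes L)_{>0}$, and now $\det\sigma\not\equiv0$.

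Write $E=\bigoplus\cO(-e_j)$ with $e_j\ge0$. Every row of $\sigma$ has a non-zero entry, of degree $1-e_j-e_l$, so $e_j\in\{0,1\}$. Thus only finitely many types occur, and
\begin{equation}\label{van}
H^1(S^2E\otimes L)=0,\qquad H^0(\End E\otimes\Omega)=0 .
\end{equation}
For each type, let $\cZ$ be the variety of all $(E,F^1,F^2,F^3,\sigma)$ with these properties. We show that $\cZ$ does not dominate $\cF^3$.

\emph{Step 1: the dimension of $\cZ$.} By \eqref{van}, the spaces $H^0(S^2E\otimes L)$ form a vector bundle over the open part of $\cX$ where all $e_j\le1$. In the open subset of this bundle where $\det\sigma\not\equiv0$, the variety $\cZ$ is cut out by the conditions $\sigma(t_i)\in(S^2E_{t_i})_{>0}$. We claim that their differentials are independent.

A linear relation among them is a triple $\psi_i\in S^2E^*_{t_i}$. Varying $\sigma$ shows that it annihilates the values of all sections of $S^2E\otimes L$. By the residue exact sequence and Serre duality, $\psi_i=\psi(t_i)$ for some $\psi\in H^0(S^2E^*)$. Next vary $F^i$ by the stabilizer of $E_{t_i}$, which maps onto $GL(E_{t_i})$. This shows that $\psi_i$ annihilates $y\sigma(t_i)+\sigma(t_i)y^{\mathsf T}$ for every $y\in\End E_{t_i}$. Equivalently, $\sigma(t_i)\psi_i=0$. So the section $\sigma\psi$ of $\End E\otimes L$ vanishes at the three points, and lies in $H^0(\End E\otimes\Omega)=0$. Since $\det\sigma\not\equiv0$, we get $\psi=0$, which proves the claim.

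Therefore $\dim\cZ=\dim\cX+\chi((S^2E\otimes L)_{>0})=\dim\cX-\chi_+(S^2E^*)$. By \eqref{seq}, \eqref{diff} and \eqref{dimX},
\begin{equation}\label{dimZ}
\dim\cZ=3\dim\cF+\chi_+(E^*\otimes W)-(k+2d-\nu).
\end{equation}

\emph{Step 2: a bound for $\chi_+(E^*\otimes W)$.} The bundle $W$ has degree $0$ and rank $M=n-2k$. Its list of weights at $t_i$ is symmetric under change of sign. The list contains $0$, because $n>2r$ and $E$ is regular. Remove one zero, and let $f_i(w)$ be the number of the remaining $M-1$ weights that are less than $w$. By symmetry $f_i(w')$ also counts those greater than $-w'$. Hence
\begin{equation}\label{pair}
w+w'>0\quad\Longrightarrow\quad f_i(w)+f_i(w')\ge M-1 .
\end{equation}

Let $w^i_1,\dots,w^i_k$ be the weights of $E_{t_i}$, and let $\rho_i$ be the rank of $\sigma(t_i)$. In a basis adapted to the filtration, the $(j,l)$ entry of $\sigma(t_i)$ vanishes unless $w^i_j+w^i_l>0$. A non-zero minor of size $\rho_i$ supplies $\rho_i$ such pairs $(j,l)$, with distinct $j$ and distinct $l$. By \eqref{pair},
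\[
2\sum_jf_i(w^i_j)\ge(M-1)\rho_i .
\]
Now $\det\sigma$ is a non-zero section of $\cO(k-2d)$ that vanishes at $t_i$ to order at least $k-\rho_i$. So $\sum_i(k-\rho_i)\le k-2d$, that is, $\sum_i\rho_i\ge2(k+d)$. The removed zeros account for $\nu$ negative weights of $E^*\otimes W$, and we obtain
\[
\chi_+(E^*\otimes W)=M(k+d)-\nu-\sum_{i,j}f_i(w^i_j)\le k+d-\nu .
\]

With \eqref{dimZ} this gives $\dim\cZ\le3\dim\cF-d\le3\dim\cF$. The non-empty fibres of $\cZ\to\cF^3$ have dimension at least one at every point, because $\sigma$ can be rescaled. So the image of $\cZ$ is not dense.
\end{proof}

\subsection{Sufficiency and the bound on the degree}

\begin{lemma}\label{lem:violated}
Let $n>2r$ and assume \eqref{strict}. If $x^1,x^2,x^3$ are not the sides of a triangle in $\Gr_r(\R^n)$, then \eqref{QH} fails for some datum admissible for $\C^n$ with $d\le\max(0,3r-n)$.
\end{lemma}

\begin{proof}
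Apply Theorem~\ref{th:general} to the Grassmannian of oriented $r$-planes, with $G=Spin(n)$. In the standard coordinates, $\xi_i=\pi^{-1}(x^i,0,\dots,0)$ lies in $\Alc_X$, and a pair with this side has Jordan angles $x^i$. So $(\xi_i)\notin\cP(Spin(n))$, and one of the inequalities \eqref{TW} fails.

Here $G_\C/P$ is a Grassmannian of isotropic subspaces, or a component of one, and a map from $\PP^1$ is an isotropic subbundle of $V$. If the map satisfies the Schubert conditions, the parabolic degree of this subbundle is at least a positive multiple of $\sum(w_i\omega_P,\xi_i)-d$. (The multiple is $2$ for spinor weights and $1$ otherwise.) Thus $V$ is not semistable for general flags in $\cF^3$.

Choose \emph{real} flags for which $V$ is not semistable and Lemma~\ref{lem:general} holds. Let $E$ be the maximal destabilizing subbundle. It is semistable of positive slope, so
\begin{equation}\label{noHom}
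H^0(\Hom(E,E^*)_{\ge0})=0 .
\end{equation}
In particular the composite $E\to V\cong V^*\to E^*$ vanishes, and $E$ is isotropic. By uniqueness $E$ is invariant under complex conjugation, so each $E_{t_i}$ is defined over $\R$. A zero weight would give a non-zero real isotropic vector in $(F^i_r)^\perp/F^i_r$, where the form is definite. Hence $E$ is regular. Also $\pdeg E>0$ forces $d<3k/2\le3r/2$.

By Lemma~\ref{lem:general}(ii),(iii) and \eqref{seq}, the group $H^1$ vanishes for the parts of weight $\ge0$ of $\Lambda^2E^*$, of $S^2E^*$ and of $\Hom(E,V/E)$. The group $H^0$ vanishes for the first two by \eqref{noHom}, and for the third by the choice of $E$. So $E$ is transversal. Lemma~\ref{lem:transversal} gives an admissible datum of degree $d$, and its inequality fails because $\pdeg E>0$. Moreover, \eqref{diff} gives
\[
\nu=k+2d .
\]

It remains to bound $d$. Let $U\subset\C^n$ be the span of all fibres of $E$. Since $U^*$ injects into $H^0(E^*)$, we have $\dim U\le k+d$. Consider the addition map
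\[
\bigoplus_i\,(E_{t_i}\cap F^i_r)\longrightarrow U .
\]
Its source has dimension $\nu$. By Lemma~\ref{lem:general}(i), its kernel has dimension at most $\max(0,3r-n)$. Therefore $k+2d\le k+d+\max(0,3r-n)$.
\end{proof}

\begin{theorem}\label{th:grass}
Let $\F=\R,\C$ or $\HH$ and $n\ge2r$, with $n>2r$ if $\F=\R$. Three vectors $x^1,x^2,x^3$ in the range \eqref{box} are the Jordan angles between three $r$-planes of $\F^n$ if and only if the tuples \eqref{lambda} satisfy
\[
\sum_{i=1}^3\sum_{j\in I_i}\lambda^i_j\le d
\]
for every $(I_1,I_2,I_3;d)$ admissible for $\C^n$ with $d\le\max(0,3r-n)$.
\end{theorem}

\begin{proof}
Necessity was shown in Section 6.2. Let $Q$ be the convex polytope defined by these inequalities and \eqref{box}. It has non-empty interior, since it contains the sides of orthogonal direct sums of $r$ triangles in $\C P^1$. So the points satisfying \eqref{strict} are dense in $Q$.

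If $n>2r$, Lemma~\ref{lem:violated} realizes these points in $\Gr_r(\R^n)$. By closure all of $Q$ is realized over $\R$, and hence over $\C$ and $\HH$.

If $n=2r$, every admissible datum satisfies $k(n-k)+nd\le3k(n-k)$, so $d\le n/2=3r-n$. The list is then the full list \eqref{QH}. Theorem~\ref{th:general} for $SU(n)$ realizes $Q$ over $\C$, and hence over $\HH$.
\end{proof}

\subsection{Special cases}

\paragraph{Independence of the curvature.}
The inequalities with $d=0$ hold exactly when three Hermitian matrices with spectra $\lambda^i$ have sum zero \cite{Kl1}. By \cite{OSj}, this happens exactly when three complex $r\times(n-r)$ matrices with singular values $x^i$ have sum zero. By \cite{EL,KLM1}, it is also the condition for a triangle with sides $x^i$ in the hyperbolic Grassmannian $U(r,n-r)/(U(r)\times U(n-r))$.

\begin{corollary}
Let $\F$, $n$ and $r$ be as in Theorem~\ref{th:grass}. The Horn--Klyachko inequalities, together with \eqref{box}, characterize the sides of triangles in $\Gr_r(\F^n)$ if and only if $n\ge3r$. In that case the compact, flat and hyperbolic Grassmannians have the same triples of sides in the range \eqref{box}.
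\end{corollary}

\begin{proof}
For $n\ge3r$ only $d=0$ occurs in Theorem~\ref{th:grass}. For the converse take all $x^i_j=\pi/2$. The flat conditions hold, as one sees by multiplying a fixed matrix with these singular values by the three cube roots of unity. A triangle with these sides consists of three mutually orthogonal $r$-planes, which requires $n\ge3r$.
\end{proof}

\paragraph{Perimeter inequalities.}
The admissible data with $k=d=1$ include
\[
x^1_a+x^2_b+x^3_c\le\pi\qquad(a+b+c=n+1,\quad a,b,c\le r).
\]
Such indices exist exactly when $n<3r$. For $r=1$ and $n=2$ this is the perimeter bound in $\C P^1$. For $r=1$ and $n\ge3$ only the ordinary triangle inequalities remain.

\paragraph{The excluded real case.}
The hypothesis $n>2r$ cannot be dropped for $\F=\R$: in the circle $\R P^1$ there is no equilateral triangle with small non-zero side. For $r\ge2$, the space $\Gr_r(\R^{2r})$ is covered by the oriented Grassmannian, to which Theorem~\ref{th:general} applies with $G=Spin(2r)$.

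\paragraph{Dependence on multiplicities.}
The Grassmannians of oriented $2$-planes in $\R^5$ and in $\R^6$ have the same restricted root system and the same alcove. Only the second contains three mutually orthogonal planes. So, in contrast with the non-compact case \cite{KLM1,KLM2}, the polytope $\cT(X)$ is not determined by the Weyl group, or even by the affine Weyl group.

\section{Overview and concluding remarks}

The basic identity holds in every compact symmetric space, and Theorem~\ref{th:general} says exactly when it can be solved for given sides. The universal cover of any Riemannian symmetric space is a product of Euclidean, non-compact and compact factors. With the known non-compact case, the existence problem for triangles with prescribed sides is therefore solved in all Riemannian symmetric spaces. For Grassmannians with $n>2r$ the answer is independent of the field, and from $n=3r$ on it is also independent of the curvature.

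Three questions remain outside this paper. We do not claim that our lists of inequalities are irredundant. We have not turned the criterion of Theorem~\ref{th:identity} for sides and angles together into explicit inequalities. Finally, the higher rank analogues of the indefinite and degenerate spaces of \cite{OS} need other methods, since the argument of Section 5 relies on the compactness of $G$.

\end{document}
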